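# Preservers of minimal semipositivity are automatically affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m\ge n\ge2$, and let $\phi$ be an arbitrary map on the real $m\times n$ matrices such that $\phi(A)-\phi(B)$ is minimally semipositive whenever $A-B$ is. We prove that $\phi$ is affine and determine its form. No linearity, continuity, measurability or bijectivity is assumed. In particular, this solves the linear into preserver problem for rectangular minimally semipositive matrices. We also classify such maps on any connected open set of matrices, where fractional linear maps appear in the square case, and we treat general proper cones. Finally, we classify the continuous maps that preserve semipositivity of differences.

## 1. Introduction

Write $M_{m,n}$ for the real $m\times n$ matrices. A *proper cone* is a closed, convex, pointed cone with nonempty interior. We denote interiors by $^\circ$ and dual cones by $^*$. For proper cones $K\subset\mathbb R^n$ and $C\subset\mathbb R^m$, put

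$$\mathrm{SP}(K,C)=\{A: Ax\in C^\circ\text{ for some }x\in K^\circ\},\qquad \mathrm{MSP}(K,C)=\{A:\varnothing\ne A^{-1}(C^\circ)\subset K^\circ\}.$$

These are the *semipositive* and the *minimally semipositive* matrices. Since $A^{-1}(C^\circ)$ is convex, a semipositive matrix is minimally semipositive exactly when it maps no vector of $\partial K$ into $C^\circ$. For the nonnegative orthants this is the classical definition: no column can be deleted without losing semipositivity.

Minimally semipositive matrices are injective, so they exist only for $m\ge n$. For $m=n$ they are the invertible matrices with $A^{-1}C\subset K$. In that case transposition carries $\mathrm{MSP}(K,C)$ onto $\mathrm{MSP}(C^*,K^*)$.

### Previous results

Into preservers of these classes with the prescribed form $A\mapsto XAY$ were studied by Dorsey, Gannon, Jacobson, Johnson and Turnansky [8] and by Choudhury, Kannan and Sivakumar [5]. Invertible linear preservers of semipositivity were classified by Jayaraman and Mer [10] and by Mer [11]. See [6] for a survey.

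The strongest results are those of Tian and Xu [14]. They classify all linear into preservers of semipositivity for proper cones [14, Theorem 1.2]. They also classify all linear into preservers of *square* minimally semipositive matrices for the orthant [14, Theorem 1.3]. To my knowledge, the linear problem for minimal semipositivity was open for $m>n$, and no nonlinear results were known for either class.

### New results

**Theorem 1.** *Let $m\ge n\ge2$, let all cones be nonnegative orthants, and let $\phi:M_{m,n}\to M_{m,n}$ be any map. Then $\phi(A)-\phi(B)$ is minimally semipositive whenever $A-B$ is if and only if $\phi$ has one of the following forms, with $X,Y$ invertible:*

- *for $m>n$: $\phi(A)=XAY+Z$, where $X$ is a nonnegative monomial matrix and $Y^{-1}\ge0$;*
- *for $m=n$: $\phi(A)=XAY+Z$ or $\phi(A)=XA^TY+Z$, where $X^{-1},Y^{-1}\ge0$.*

This is a special case of a local theorem.

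**Theorem 2.** *Let $m\ge n\ge2$, and let $K,H\subset\mathbb R^n$ and $C,D\subset\mathbb R^m$ be proper cones. Let $\Omega\subset M_{m,n}$ be nonempty, open and connected, and let $\phi:\Omega\to M_{m,n}$ be a map. Assume that $m=n$, or that $D$ is polyhedral, or that $\phi$ is continuous on some nonempty open set. Then*

$$A-B\in\mathrm{MSP}(K,C)\ \Longrightarrow\ \phi(A)-\phi(B)\in\mathrm{MSP}(H,D)\qquad(A,B\in\Omega)\tag{1}$$

*holds if and only if $\phi$ is as follows.*

*(i) If $m>n$, then $\phi(A)=XAY+Z$ with $X,Y$ invertible, $XC=D$ and $Y^{-1}K\subset H$.*

*(ii) If $m=n$, then, after possibly replacing $(\phi,H,D)$ by $(\phi(\cdot)^T,D^*,H^*)$, there is an invertible matrix $\begin{pmatrix}P&Q\\R&S\end{pmatrix}$ such that, for all $A\in\Omega$, the inverses below exist and*

$$\phi(A)=(R+SA)(P+QA)^{-1},\qquad (P+QA)K\subset H,\qquad (S-\phi(A)Q)^{-1}D\subset C .$$

*If $\Omega=M_{n,n}$, then $Q=0$, so $\phi$ is affine.*

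Linear maps are continuous, so Theorem 2 classifies the linear into preservers for all $m\ge n\ge2$ and all proper cones. I do not know whether the continuity hypothesis can be dropped when $m>n$ and $D$ is not polyhedral.

Non-affine maps do occur in (ii). On entrywise positive invertible matrices, $\phi(A)=-A^{-1}$ satisfies (1) for the orthant, because $(\phi(A)-\phi(B))^{-1}=A(A-B)^{-1}B$.

For row vectors, write $r\le_K r'$ if $rx\le r'x$ for all $x\in K$. The next theorem replaces linearity by continuity in [14, Theorem 1.2].

**Theorem 3.** *Let $m,n\ge2$ and $p\ge1$, and let $K,H\subset\mathbb R^n$, $C\subset\mathbb R^m$ and $D\subset\mathbb R^p$ be proper cones. A continuous map $\phi:M_{m,n}\to M_{p,n}$ satisfies*

$$A-B\in\mathrm{SP}(K,C)\ \Longrightarrow\ \phi(A)-\phi(B)\in\mathrm{SP}(H,D)$$

*if and only if one of the following holds.*

*(i) $\phi(A)=XAY+Z$, where $XC^\circ\subset D^\circ$, $Y$ is invertible and $Y^{-1}K\subset H$.*

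*(ii) $\phi(A)=\Psi(u^TA)$, where $0\ne u\in C^*$, the map $\Psi$ is continuous, and for every $0\ne d\in D^*$ the inequality $d^T\Psi(r)\le_H d^T\Psi(r')$ implies $r\le_K r'$.*

Continuity is necessary here. Take any injection $\iota:M_{m,n}\to\mathbb R$, a vector $c\in D^\circ$, and a row $r$ that takes both signs on $H$. Then $A\mapsto\iota(A)\,cr$ sends any two distinct matrices to matrices with semipositive difference.

Theorems 1 and 2 resemble the rigidity theorems of chronogeometry [1] and of the geometry of matrices [9, 12]. Those theorems assume preservation in both directions, or preservation of an algebraic relation such as adjacency. In (1), a relation with nonempty interior is preserved in one direction only. Such a hypothesis usually gives no rigidity. For example, $A\mapsto\iota(A)I$ preserves invertibility of differences, and any strictly increasing function applied entrywise preserves positivity of differences.

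### Method and standard tools

We start from an observation of Tian and Xu: certain singular matrices are limits both of minimally semipositive matrices and of their negatives. For continuous maps, we combine it with a nonlinear version of Dieudonné's theorem on spaces of singular matrices [7] to obtain a local collineation (Section 3). Continuity is then derived by counting sign patterns (Section 4).

We use invariance of domain, Straszewicz's theorem on exposed points, and the basic dimension theory of real algebraic and semialgebraic sets [3]. We also use the following results.

**(T1) Local collineations** (Shiffman [13, Theorem 3]). Let $T$ be a connected open subset of $\mathbb{RP}^N$, $N\ge2$. Let $\mathcal L$ be an open set of lines meeting $T$ whose union contains $T$. Suppose a continuous injection $f:T\to\mathbb{RP}^N$ maps $L\cap T$ into a line for every $L\in\mathcal L$. Then $f$ is the restriction of a projective transformation.

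**(T2) Sign patterns** (Basu–Pollack–Roy [2]). On a fixed real algebraic set of dimension $e$, any $s$ polynomials of bounded degree realize $O(s^e)$ sign vectors.

**(T3) Blumberg's theorem** [4]. Every real function on a metric Baire space has a continuous restriction to some dense subset. The same follows for maps into $\mathbb R^N$, by factoring them through a continuous surjection $\mathbb R\to\mathbb R^N$.

**(T4) The Kuratowski–Ulam theorem.** A residual subset of a product of two manifolds has residual sections over a residual set of points of the first factor. Consequently, a submersion maps a residual set onto a set that is residual in some nonempty open set. We also use that preimages of meagre sets under submersions are meagre.

## 2. Three lemmas

In Sections 2–5 we assume $m\ge n\ge2$, and write $M=M_{m,n}$ and $\mathcal M=\mathrm{MSP}(K,C)$. Put

$$\mathcal P=\{N\in M:NK\subset C\},\qquad \mathcal W=\{W\in M: W^{-1}(C)=\mathbb Rx\text{ for some }x\in K^\circ\}.$$

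The sets $\mathcal M',\mathcal P',\mathcal W'$ are defined in the same way from $(H,D)$. The cone $\mathcal P$ is proper, and its interior points map $K\setminus\{0\}$ into $C^\circ$. A matrix lies in $\mathcal W$ exactly when its kernel is spanned by a vector of $K^\circ$ and its range meets $C$ only in $0$.

Let $\mathcal V$ be the set of matrices in $M$ of rank less than $n$. It is an irreducible algebraic set, of the same dimension as the manifold of matrices of rank $n-1$.

**Lemma 2.1.**

*(a) The set $\mathcal W$ is open in the manifold of matrices of rank $n-1$ and is invariant under nonzero scalars. Given $x\in K^\circ$, $u\in(C^*)^\circ$ and an $(n-1)$-dimensional subspace of $u^\perp$, some $W\in\mathcal W$ has kernel $\mathbb Rx$ and that range. The range can be chosen to contain any given $c\notin C\cup-C$. Nonempty open subsets of $\mathcal W$ are Zariski dense in $\mathcal V$, and $\mathcal W$ spans $M$.*

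*(b) Let $W\in\mathcal W$ have kernel $\mathbb Rx$, with $x\in K^\circ$. Every semipositive matrix close enough to $W$ lies in $\mathcal M^\circ$. If $Nx\in C^\circ+\operatorname{ran}W$, then $\pm W+\varepsilon N+o(\varepsilon)\in\mathcal M^\circ$ for small $\varepsilon>0$.*

*(c) Every $N\notin-\mathcal P$ lies in $\mathcal M^\circ+\mathcal M^\circ$, while $\mathcal M+\mathcal M$ is disjoint from $-\mathcal P$. In particular, $\mathcal M\cap-\mathcal M=\varnothing$.*

*(d) If $A\in\overline{\mathcal M}$, then $A^{-1}(C^\circ)\subset K^\circ$, and $Ax\in C$ for some nonzero $x\in K$.*

*Proof.* (a) Kernel and range vary continuously at constant rank, and $u^\perp\cap C=\{0\}$. If $c\notin C\cup-C$, then $u^Tc$ takes both signs on $(C^*)^\circ$, so it vanishes somewhere there. The last sentence follows because $\mathcal V$ is irreducible and spans $M$.

(b) The matrix $W$ maps no unit vector of $\partial K$ into $C$, and this persists near $W$. Semipositivity is an open condition, so the first claim follows. If $Nx+Wz=c\in C^\circ$, then the matrix in the second claim maps $x\pm\varepsilon z$ to $\varepsilon c+o(\varepsilon)$, and is therefore semipositive.

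(c) If $N\notin-\mathcal P$, choose $x\in K^\circ$ and $u\in(C^*)^\circ$ with $u^TNx>0$. Choose $c\in C^\circ$ with $u^Tc=u^TNx$. By (a), some $W\in\mathcal W$ has $Wx=0$ and $c-Nx\in\operatorname{ran}W$. By (b), both $W+\varepsilon N$ and $-W+\varepsilon N$ lie in $\mathcal M^\circ$, and their sum is $2\varepsilon N$.

Now suppose $A_1,A_2\in\mathcal M$ and $A_1+A_2\in-\mathcal P$. Take $x\in K^\circ$ with $A_1x\in C^\circ$. Then $A_2(-x)\in C^\circ$, so $-x\in K^\circ$, a contradiction.

(d) If $Az\in C^\circ$, the same holds for nearby members of $\mathcal M$, so $z\in K^\circ$. The second claim follows from compactness of the unit sphere. ∎

**Lemma 2.2.** *Let $N\in M$ and $X\in M_{m,m}$, and suppose the block matrix $(N\ X)$ has rank $m$. If $N+XW\in\mathcal V$ for all $W$ in a Zariski dense subset of $\mathcal V$, then $N=0$.*

*Proof.* The inclusion extends to all $W\in\mathcal V$. Suppose $j=\operatorname{rank}N\ge1$. Take a basis $x_1,\dots,x_n$ whose last $n-j$ vectors span $\ker N$. Since $m\ge n$, we can extend $Nx_1,\dots,Nx_j$ to $n$ independent vectors using vectors $Xw_{j+1},\dots,Xw_n$. Put $Wx_i=0$ for $i\le j$ and $Wx_i=w_i$ for $i>j$. Then $W\in\mathcal V$ but $N+XW$ is injective, a contradiction. ∎

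For $\xi=[x:y]\in\mathbb{RP}^{n+m-1}$ with $x\ne0$, call $\Lambda_\xi=\{A:Ax=y\}$ a *right plane*. It has dimension $m(n-1)$ and determines $\xi$. A *left plane* is a set $\{A:u^TA=r\}$ with $u\ne0$.

**Lemma 2.3.** *Let $\theta_1,\theta_2$ be continuous injections of nonempty open sets $U_1,U_2\subset\mathbb R^{m(n-1)}$ into $M$. Suppose every matrix in $\theta_1(U_1)-\theta_2(U_2)$ has rank $n-1$. Then $\theta_1$ maps some nonempty open set into a right plane or, if $m=n$, possibly into a left plane.*

*Proof.* Let $\mathcal X_i$ be the Zariski closure of $\theta_i(U_i)$. Then $\mathcal X_1-\mathcal X_2\subset\mathcal V$. Outside a proper algebraic subset, $\mathcal X_i$ is a smooth manifold. Keeping $\mathcal X_i$ fixed, shrink $U_i$ so that $\theta_i(U_i)$ lies in this manifold. By invariance of domain, its dimension is at least $m(n-1)$.

Take $Z_i\in\theta_i(U_i)$, and let $T_i$ be the tangent space of $\mathcal X_i$ at $Z_i$. Choose bases in which $Z_1-Z_2=\begin{pmatrix}I_{n-1}&0\\0&0\end{pmatrix}$. Adding a small matrix $\begin{pmatrix}a&b\\c&e\end{pmatrix}$ gives a member of $\mathcal V$ exactly when $e=c(I+a)^{-1}b$. Here $b\in\mathbb R^{n-1}$, and $c$ has $k=m-n+1$ rows.

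Apply this equation to $Z_1(s)-Z_2(t)$, where $Z_i(\cdot)$ is a smooth curve in $\mathcal X_i$ through $Z_i$. The first derivatives and the mixed second derivative show that the blocks of any vectors of $T_1$ and $T_2$ satisfy

$$e_1=e_2=0,\qquad c_1b_2+c_2b_1=0.$$

Let $s_i$ be the dimension of the space of $b$-blocks of $T_i$. If a vector of $T_2$ has $b_2=0$, then its block $c_2$ annihilates all $b$-blocks of $T_1$. Hence

$$m(n-1)\le\dim T_2\le s_2+(n-1)^2+k(n-1-s_1)=m(n-1)+s_2-ks_1.\tag{2}$$

Thus $s_2\ge ks_1$, and symmetrically $s_1\ge ks_2$. Let $h$ span the kernel of $Z_1-Z_2$.

If $m>n$, then $k\ge2$, so $s_1=s_2=0$ and $T_2=\{N:Nh=0\}$. For fixed $Z_2$, the line $\mathbb Rh$ is therefore independent of $Z_1$. Hence $\theta_1(U_1)\subset\{Z:Zh=Z_2h\}$.

If $m=n$, then $s_1=s_2$ and equality holds throughout (2). With $v$ spanning the left kernel of $Z_1-Z_2$, this gives

$$\{N:Nh=0,\ v^TN=0\}\subset T_2\subset\{N:v^TNh=0\}.$$

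Fix $Z_2$, and let two choices of $Z_1$ give pairs $(h,v)$ and $(h',v')$. Then $(v'^Ty)(rh')=0$ whenever $v^Ty=0$ and $rh=0$. So $\mathbb Rh=\mathbb Rh'$ or $\mathbb Rv=\mathbb Rv'$. If any two members of a family of pairs agree in some coordinate, then one coordinate is constant on the family. Constant $\mathbb Rh$ gives a right plane, and constant $\mathbb Rv$ gives a left plane. ∎

## 3. Continuous maps

For use in Section 4, we work with two consequences of (1). Let $U\subset M$ be open, let $G\subset U$, and let $\theta:G\to M$.

**(Cl)** If $A,B\in G$ and $A-B\in\mathcal M^\circ$, then $\theta(A)-\theta(B)\in\overline{\mathcal M'}$.

**(Sep)** If $A_1,\dots,A_r\in G$, $B\in U$ and $A_i-B\in\sigma_i\mathcal M^\circ$ for some signs $\sigma_i$, then some $Z\in M$ satisfies $\theta(A_i)-Z\in\sigma_i\mathcal M'$ for all $i$.

If $\phi$ satisfies (1) on $U$, every restriction of $\phi$ has both properties: take $Z=\phi(B)$.

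Throughout this section, $\theta:U\to M$ is continuous and satisfies (Cl) and (Sep) with $G=U$.

**Lemma 3.1.** *The map $\theta$ is a local homeomorphism. A local inverse $\psi$ defined on a ball carries differences in $\mathcal P'$ to differences in $\mathcal P$, and differences in $\mathcal P'^\circ$ to differences in $\mathcal P^\circ$.*

*Proof.* Let $\ell$ be a linear functional that is positive on $\mathcal P\setminus\{0\}$. By Lemma 2.1(c) and compactness, there is a constant $\rho$ such that every $N\ne0$ with $\ell(N)\ge0$ is a sum $N_1+N_2$ with $N_i\in\mathcal M^\circ$ and $\|N_i\|\le\rho\|N\|$.

Let $A\ne A'$ lie close to a given point of $U$, with $\ell(A-A')\ge0$. Decompose $A-A'$ in this way and put $B=A-N_1=A'+N_2\in U$. By (Sep), $\theta(A)-\theta(A')\in\mathcal M'+\mathcal M'$, so this difference is not in $-\mathcal P'$. Thus, locally,

$$A\ne A',\quad\theta(A')-\theta(A)\in\mathcal P'\quad\Longrightarrow\quad\ell(A'-A)>0.$$

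In particular $\theta$ is locally injective, hence a local homeomorphism. For $E\in\mathcal P'$, the function $t\mapsto\ell(\psi(Z+tE))$ is locally nondecreasing, hence nondecreasing. As $\ell$ was arbitrary, the claim about $\mathcal P'$ follows. The claim about interiors holds because $\psi$ is open. ∎

**Lemma 3.2.** *Let $B,Z\in M$. Suppose that, for all $A'\in U$ and each sign, $A'-B\in\pm\mathcal M^\circ$ implies $\theta(A')-Z\in\pm\overline{\mathcal M'}$. Then $\theta(A)-Z\in\mathcal W'$ for every $A\in U\cap(B+\mathcal W)$. In particular, this applies when $B\in U$ and $Z=\theta(B)$.*

*Proof.* Put $\Delta=\theta(A)-Z$, and let $\psi$ be the local inverse taking $\theta(A)$ to $A$. For small $E\in\mathcal P'^\circ$, set $A_\pm=\psi(\theta(A)\pm E)$. The matrices $\pm(A_\pm-A)$ are small and lie in $\mathcal P^\circ$. By Lemma 2.1(b), $\pm(A_\pm-B)\in\mathcal M^\circ$. Hence

$$\pm\Delta+E\in\overline{\mathcal M'}.\tag{3}$$

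Consider the convex cone $\Gamma=\Delta^{-1}(D)$. If $0\ne z\in\Gamma\cap H$, then $(\Delta+E)z\in D^\circ$, so $z\in H^\circ$ by Lemma 2.1(d). Thus $\Gamma\cap\partial H=\{0\}$.

Let $E\to0$ in (3). Lemma 2.1(d) gives nonzero $h_+,h_-\in H$ with $h_+\in\Gamma$ and $-h_-\in\Gamma$. The segment from $h_+\in H^\circ$ to $-h_-$ meets $\partial H$, necessarily at $0$. So $\mathbb Rh_+\subset\Gamma$. For any $z\in\Gamma$, the line $z+\mathbb Rh_+$ lies in $\Gamma$ and meets $\partial H$, so it contains $0$. Hence $\Gamma=\mathbb Rh_+$. ∎

**Proposition 3.3.** *If $U$ is connected, then $\theta$ has the form described in Theorem 2, with $\Omega=U$.*

*Proof.* Fix $A_0\in U$ and a ball $U_0\subset U$ around $A_0$ on which $\theta$ is injective. Fix a ball $U'\subset\theta(U_0)$ around $\theta(A_0)$, and let $\psi:U'\to U_0$ be the inverse. The set

$$T=\{[x:Ax]:x\in K^\circ,\ A\in\psi(U')\}$$

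is open and connected in $\mathbb{RP}^{n+m-1}$.

**Step 1: planes go to planes.** Let $\xi\in T$ and $\Lambda=\Lambda_\xi\cap U_0$. Call two points of $\Lambda$ *neighbours* if their difference lies in $\mathcal W$. By Lemma 2.1(a), this relation is symmetric and open in $\Lambda\times\Lambda$, and every point has a neighbour. The equivalence classes it generates are therefore open. As $\Lambda$ is connected, any two of its points are joined by a chain of neighbours.

By Lemmas 3.2 and 2.3, $\theta$ maps a nonempty open subset of $\Lambda$ into a right or left plane $\Lambda'$ of dimension $m(n-1)$. Let $O$ be the interior, relative to $\Lambda$, of $\Lambda\cap\theta^{-1}(\Lambda')$.

Suppose $B\in\Lambda$ has a neighbour in $O$. By Lemma 3.2 and invariance of domain, $\theta(B)-Z\in\mathcal V$ for all $Z$ in an open subset of $\Lambda'$, hence for all $Z\in\Lambda'$. This forces $\theta(B)\in\Lambda'$. Indeed, suppose $\Lambda'=\{Z:Zh=z\}$ and $\theta(B)h\ne z$. Then $\theta(B)-\Lambda'$ consists of all matrices with a prescribed nonzero value at $h$, and some of these are injective. Left planes, which occur only for $m=n$, are handled by transposition.

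Having a neighbour in $O$ is an open condition, so $B\in O$. Therefore $O=\Lambda$. Thus $\theta(\Lambda)$ is an open subset of $\Lambda'$, and $\Lambda'$ is uniquely determined. No plane is both a right plane and a left plane.

**Step 2: the induced map on points.** Suppose $\xi_j\to\xi$ in $T$, and that the plane assigned to $\xi_j$ is a right plane $\Lambda_{\eta_j}$. Pass to a subsequence with $\eta_j\to\eta$. Each $A\in\Lambda_\xi\cap U_0$ is a limit of matrices in $\Lambda_{\xi_j}$, so $\eta$ lies on the graph of $\theta(A)$. Hence the plane assigned to $\xi$ is $\Lambda_\eta$.

The points of $T$ assigned a right plane thus form a closed set. By transposition, so do those assigned a left plane. Since $T$ is connected, only one type occurs. If it is the left type, replace $(\theta,H,D)$ by $(\theta^T,D^*,H^*)$. We obtain a map $f:T\to\mathbb{RP}^{n+m-1}$, continuous by the preceding paragraph, with

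$$\theta(\Lambda_\xi\cap U_0)\subset\Lambda_{f(\xi)}.$$

The set $\psi^{-1}(\Lambda_\xi)$ is nonempty, open and closed in the convex set $\Lambda_{f(\xi)}\cap U'$, so the two sets are equal. Hence $f(\xi)$ determines an open piece of $\Lambda_\xi$, and $f$ is injective.

**Step 3: $\theta$ is fractional linear.** Let $\mathcal L$ be the set of projective lines that meet $T$ and lie in the graph of some $A\in U_0$. This is an open set of lines, and it covers $T$.

Let $\xi_1,\xi_2,\xi_3\in T$ be distinct points of such a line. The set $\Lambda_{\xi_1}\cap\Lambda_{\xi_2}\cap U_0$ is a nonempty open subset of an affine space of dimension $m(n-2)$, and it lies in $\Lambda_{\xi_3}$. The map $\theta$ sends it injectively into $\Lambda_{f(\xi_1)}\cap\Lambda_{f(\xi_2)}$, which has the same dimension. By invariance of domain,

$$\varnothing\ne\Lambda_{f(\xi_1)}\cap\Lambda_{f(\xi_2)}\subset\Lambda_{f(\xi_3)}.$$

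The values of a matrix at two vectors determine its value only on their span. So $f(\xi_1),f(\xi_2),f(\xi_3)$ are collinear.

By (T1), $f$ is induced by an invertible matrix $g=\begin{pmatrix}P&Q\\R&S\end{pmatrix}$. Since $K^\circ$ spans $\mathbb R^n$, for $A$ near $A_0$ we have

$$\theta(A)(P+QA)=R+SA.\tag{4}$$

Wherever (4) holds, $P+QA$ is invertible: if $(P+QA)x=0$, then $g$ annihilates $(x,Ax)$. As $A_0$ was arbitrary, $\theta$ is real analytic on $U$. Hence (4) holds throughout $U$.

**Step 4: the cone conditions.** Put $X(A)=S-\theta(A)Q$. This matrix is invertible, because $\det g=\det(P+QA)\det X(A)$. From (4),

$$\theta(A)-\theta(B)=X(B)\,(A-B)\,(P+QA)^{-1}.\tag{5}$$

Given $A\in U$ and $x\in K^\circ$, choose $B\in U$ so that $A-B\in\mathcal W$ has kernel $\mathbb Rx$. Lemma 3.2 and (5) give $(P+QA)x\in\pm H^\circ$. The sign is constant on the connected set $U\times K^\circ$. Replacing $g$ by $-g$ if necessary, we get $(P+QA)K^\circ\subset H^\circ$.

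By Lemma 3.1, the derivative $E\mapsto X(A)^{-1}E(P+QA)$ of the local inverse maps $\mathcal P'$ into $\mathcal P$. Take $E=y\eta^T$ with $y\in D$ and $0\ne\eta\in H^*$, and evaluate at $x\in K^\circ$. This gives $X(A)^{-1}D\subset C$.

If $U=M$, then $Px+Qy\in H$ for all $y\in\mathbb R^m$, which forces $Q=0$. This completes the square case.

Now let $m>n$, and suppose that $C_1=X(A)^{-1}D$ is strictly smaller than $C$. Take $c\in C^\circ\setminus C_1$. Since $c\notin C_1\cup-C_1$, some $v\in(C_1^*)^\circ$ has $v^Tc=0$. Fix $u\in(C^*)^\circ$ and $x\in K^\circ$. As $m-2\ge n-1$, there is $W\in\mathcal W$ with $Wx=0$ and range in $u^\perp\cap v^\perp$.

For small $\varepsilon>0$, the matrix $N=W+\varepsilon cx^T$ lies in $\mathcal M^\circ$ and satisfies $v^TN=0$. By (5), for small $t>0$ the matrix $\theta(A+tN)-\theta(A)$ is injective and its range meets $D$ only in $0$. This contradicts (Cl) and Lemma 2.1(d). Hence $X(A)C=D$ for all $A\in U$.

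Finally, if $Q\ne0$, choose $c\in\partial C$ with $Qc\ne0$. As $\theta(U)$ is open, the vectors $X(A)c=Sc-\theta(A)Qc$ fill an open set. But they all lie in $\partial D$. So $Q=0$, and $\theta(A)=SAP^{-1}+RP^{-1}$. ∎

## 4. Automatic regularity

**Proposition 4.1.** *Let $H$ and $D$ be polyhedral, and let $\phi$ be any map satisfying (1). Then there are a ball $U\subset\Omega$ and a continuous map $\theta:U\to M$ that satisfies (Cl) and (Sep) and agrees with $\phi$ on a dense subset of $U$.*

*Proof.* By (T3), there are a ball $U\subset\Omega$ and a dense set $\mathcal E\subset U$ such that $\phi|_{\mathcal E}$ is continuous and bounded. A *cluster value* at $A\in U$ is a limit of $\phi(A_j)$ with $A_j\in\mathcal E$ and $A_j\to A$.

Let $G$ be the set of points of $U$ with exactly one cluster value, and call that value $\theta(A)$. Then $G$ is a $G_\delta$ set containing $\mathcal E$, so it is residual in $U$. The map $\theta:G\to M$ is continuous, extends $\phi|_{\mathcal E}$, and satisfies (Cl). We must prove (Sep) and $G=U$. Note that $\mathcal M'$ is semialgebraic.

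**Step 1: dimension cannot drop.** *Let $G_0\subset G$, and suppose $\theta|_{G_0}$ satisfies (Sep). If $G_0\cap\Sigma$ is dense in a nonempty smooth $d$-dimensional submanifold $\Sigma\subset U$, then the Zariski closure of $\theta(G_0\cap\Sigma)$ has dimension at least $d$.*

Let $u$ generate an exposed ray of $C^*$, exposed by $0\ne c_0\in\partial C$. The open convex cone $C^\circ+\mathbb Rc_0$ has dual cone $\mathbb R_+u$, so it equals $\{y:u^Ty>0\}$. Any finite subset of this half-space therefore lies in $C^\circ+\mathbb Rc$ for some $c\notin C\cup-C$ close to $c_0$. By Lemma 2.1(a), it lies in $C^\circ+\operatorname{ran}W$ for some $W\in\mathcal W$, which can be taken arbitrarily small and with any prescribed kernel vector $x\in K^\circ$.

By Straszewicz's theorem, such vectors $u$ span $\mathbb R^m$. So the corresponding functionals $N\mapsto u^TNx$ span the dual of $M$. Fix $A_0\in\Sigma$, and choose $d$ of them, $\ell_i(N)=u_i^TNx_i$, that are independent on the tangent space at $A_0$.

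Fix an integer $k\ge2$. For $a\in\{1,\dots,k\}^d$, take a tangent vector $N_a$ with $\ell_i(N_a)=a_i$ for all $i$. For $1\le j<k$, take $N_{ij}\in M$ with $\ell_i(N_{ij})=j+\frac12$. Let $\sigma_{aij}$ be the sign of $a_i-j-\frac12$. Choose $W_i\in\mathcal W$ with $W_ix_i=0$, $A_0+W_i\in U$, and

$$\sigma_{aij}(N_a-N_{ij})x_i\in C^\circ+\operatorname{ran}W_i\quad\text{for all }a,j.$$

By density, there are points $A_a=A_0+\varepsilon N_a+o(\varepsilon)$ in $G_0\cap\Sigma$. Put $B_{ij}=A_0+W_i+\varepsilon N_{ij}$. For small $\varepsilon>0$, Lemma 2.1(b) gives $A_a-B_{ij}\in\sigma_{aij}\mathcal M^\circ$. By (Sep), there are matrices $Z_{ij}$ with

$$\theta(A_a)-Z_{ij}\in\sigma_{aij}\mathcal M'\quad\text{for all }a,i,j.$$

Since $\mathcal M'\cap-\mathcal M'=\varnothing$, the $k^d$ points $\theta(A_a)$ have distinct membership patterns in the $d(k-1)$ sets $Z_{ij}+\mathcal M'$. These patterns are determined by the signs of $O(k)$ polynomials of bounded degree. If the Zariski closure has dimension $e$, then (T2) gives $k^d=O(k^e)$. Hence $e\ge d$.

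**Step 2: $\theta$ satisfies (Sep).** Step 1 applies with $G_0=\mathcal E$. It shows that

$$\phi(\mathcal E\cap O)\text{ is Zariski dense in }M\text{ for every nonempty open }O\subset U.\tag{6}$$

The semialgebraic set $\overline{\mathcal M'}\setminus\mathcal M'$ has empty interior, so some nonzero polynomial $q$ vanishes on it. In the situation of (Sep), use (6) to move $B$ slightly to a point $B'\in\mathcal E$ with

$$\prod_i q\big(\sigma_i(\theta(A_i)-\phi(B'))\big)\ne0.$$

By (Cl), $Z=\phi(B')$ has the required property. Step 1 now applies with $G_0=G$.

**Step 3: rank drops.** *If $A,B\in G$ and $A-B\in\mathcal W$, then $\Delta=\theta(A)-\theta(B)$ lies in $\mathcal V$.*

Let $\mathcal Q$ be the manifold $\{(A,B)\in U^2:A-B\in\mathcal W\}$. By Lemma 2.1(b), each member of $\mathcal W$ lies in the closures of both $\mathcal M^\circ$ and $-\mathcal M^\circ$. So $\pm\Delta\in\overline{\mathcal M'}$. By Lemma 2.1(d), the range of $\Delta$ misses $D^\circ$, and there are nonzero $h_+,h_-\in H$ with $\pm\Delta h_\pm\in D$. For $m=n$ the first fact already proves the claim.

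Suppose $\Delta$ is injective. Then $h_+$ and $h_-$ are independent. By separation, some nonzero $d\in D^*$ has $d^T\Delta=0$. Fix a finite set of nonzero generators of $D^*$. Choose such a $d$ that is a positive combination of as few generators $d_1,\dots,d_k$ as possible, and let $F$ have rows $d_i^T$.

By minimality, the positive relation among the rows of $F\Delta$ is their only linear relation up to scale. Otherwise we could subtract a multiple of another relation and obtain a nonzero nonnegative relation with smaller support. Hence $\operatorname{rank}F\Delta=k-1$, and $\operatorname{rank}F=k$ because $d\ne0$.

The vectors $\pm F\Delta h_\pm$ are nonnegative and are annihilated by the positive relation, so they vanish. Thus $k-1\le n-2$.

There are only finitely many possible matrices $F$, and injectivity of $\Delta$ persists at nearby pairs in $\mathcal Q\cap G^2$. When finitely many closed sets cover a nonempty space, one of them has nonempty interior. So there are a nonempty open set $O\subset\mathcal Q$ and a single $F\in M_{k,m}$ of rank $k\le n-1$ such that $\chi=F\theta$ satisfies

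$$\operatorname{rank}(\chi(A)-\chi(B))<k\qquad\text{for }(A,B)\in O\cap G^2.\tag{7}$$

On the other hand, by (6) the set

$$\mathcal G=\{(A,B)\in G^2:\operatorname{rank}(\chi(A)-\chi(B))=k\}$$

is open and dense in $G^2$, so it is residual in $U^2$. We derive a contradiction on a square slice of $M$.

Consider the maps $\iota(a)=A_0+Ja$ from $M_{n,n}$ to $M$, where $A_0,J\in M$. The map $(A_0,J,a,b)\mapsto(\iota(a),\iota(b))$ is a submersion wherever $a-b$ is invertible. By (T4), for residually many $(A_0,J)$ the set $(\iota\times\iota)^{-1}(U^2\setminus\mathcal G)$ is meagre.

Any pair in $O$ can be written as $(\iota(a_0),\iota(0))$ with $J$ injective and $\operatorname{rank}a_0=n-1$. This pair stays in $O$ under small changes of $(A_0,J)$, so we may assume that $\iota$ has the generic property above. Choose open neighbourhoods $U_1$ of $a_0$ and $U_2$ of $0$, both mapped into $U$, so small that

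$$a\in U_1,\ b\in U_2,\ \det(a-b)=0\quad\Longrightarrow\quad(\iota(a),\iota(b))\in O.\tag{8}$$

Let $G_1$ be the set of $a\in U_1$ such that $(\iota(a),\iota(b))\in\mathcal G$ for residually many $b\in U_2$. It is residual in $U_1$, and $\iota(G_1)\subset G$.

Put $s=kn+1$, so that $s\le n^2$. The normals to the hypersurface $\{\det=0\}$ near $a_0$ span $M_{n,n}$. We can therefore choose $s$ points of this hypersurface near $a_0$ with independent normals. At these points, and at $a=a_0$, the map

$$(a,w_1,\dots,w_s)\longmapsto(a-w_1,\dots,a-w_s),\qquad\det w_j=0,$$

is a submersion. By (T4), the set

$$\mathcal R=\{(b_1,\dots,b_s):\text{some }a\in G_1\text{ has }\det(a-b_j)=0\text{ for all }j\}$$

is residual in some open box in $U_2^s$.

We choose $b_1,\dots,b_s$ successively. By (T4), we can ensure that the final tuple lies in $\mathcal R$ and that each $\iota(b_j)\in G$, while imposing any further residual condition at each stage. Let $\mathcal X_j\subset M_{k,n}$ be the Zariski closure of

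$$\{\chi(\iota(a)):a\in G_1,\ \det(a-b_i)=0\text{ for }i\le j\}.$$

Each irreducible component of $\mathcal X_j$ contains a point $\chi(\iota(a))$ with $a\in G_1$. Pick one such $a$ for each component, and require $(\iota(a),\iota(b_{j+1}))\in\mathcal G$ for all of them.

By (7) and (8), $\mathcal X_{j+1}$ lies in the algebraic set $\{Z:\operatorname{rank}(Z-\chi(\iota(b_{j+1})))<k\}$. By our choice, this set contains no component of $\mathcal X_j$. So the dimension falls at each stage until the set is empty. Since $\dim\mathcal X_0\le kn<s$, the set $\mathcal X_s$ is empty. This contradicts $(b_1,\dots,b_s)\in\mathcal R$.

**Step 4: $G=U$.** Let $Z$ be a cluster value at $B\in U$. We first show that

$$\theta(A)-Z\in\mathcal V\qquad\text{for }A\in G\cap(B+\mathcal W).\tag{9}$$

Take $B_j\in\mathcal E$ with $B_j\to B$ and $\phi(B_j)\to Z$. Both projections $\mathcal Q\to U$ are submersions, so $\mathcal Q\cap G^2$ is dense in $\mathcal Q$. Approximate $(B_j+A-B,\,B_j)$ by pairs $(A_j',B_j')\in\mathcal Q\cap G^2$ so closely that $A_j'\to A$ and $\theta(B_j')\to Z$. Step 3 gives (9) in the limit.

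Next we claim:

$$\text{if }G\text{ is dense in a nonempty open subset }\Sigma\text{ of }U\cap(B+\mathcal W),\text{ then }B\in G.\tag{10}$$

By Step 1, the Zariski closure $\mathcal X$ of $\theta(G\cap\Sigma)$ has dimension at least $\dim\mathcal V$. By (9) and irreducibility, $\mathcal X=Z+\mathcal V$ for every cluster value $Z$ at $B$. Lemma 2.2, with $X=I$, shows that $Z$ is unique. This proves (10).

Now let $B\in U$ be arbitrary, and put $r=mn$. The sum map $\mathcal W^r\to M$ is a submersion at any tuple that forms a basis of $M$, because $\mathcal W$ is invariant under scaling. Choose an open box $O_1\times\dots\times O_r\subset\mathcal W^r$ on which it is a submersion and on which all partial sums $B+W_1+\dots+W_j$ lie in $U$.

Then $B+W_1+\dots+W_r\in G$ for residually many tuples in the box. By (T4) and (10), $B+W_1+\dots+W_{r-1}\in G$ for residually many tuples in $O_1\times\dots\times O_{r-1}$. Repeating this argument gives $B\in G$. ∎

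## 5. Proofs of Theorems 1 and 2

**Sufficiency.** In case (i), for $N\in\mathcal M$ we have

$$\varnothing\ne(XNY)^{-1}(D^\circ)=Y^{-1}N^{-1}(C^\circ)\subset H^\circ.$$

In case (ii), identity (5) gives, for $A-B\in\mathcal M$,

$$(\phi(A)-\phi(B))^{-1}D=(P+QA)(A-B)^{-1}X(B)^{-1}D\subset H.$$

**Necessity.** Assume (1). By Proposition 3.3, it suffices to prove that $\phi$ is continuous on all of $\Omega$.

For this purpose we may enlarge $H$ to a proper polyhedral cone. If $m=n$, we may also shrink $D$ to a proper polyhedral cone. Both changes preserve (1). By Proposition 4.1, or by the continuity hypothesis, there are then a ball $U\subset\Omega$ and a continuous map $\theta$ on $U$ that satisfies (Cl) and (Sep) and equals $\phi$ on a dense set. After a possible transposition, Proposition 3.3 shows that $\theta$ satisfies (4) for some invertible $g$.

Let $B\in\Omega$ be such that $B+\mathcal W$ meets $U$. By (1) and density, the hypothesis of Lemma 3.2 holds with $Z=\phi(B)$. So $\theta(B+W)-\phi(B)\in\mathcal V$ for all $W$ in a nonempty open subset of $\mathcal W$. Multiplying on the right by $P+Q(B+W)$ gives $N+XW\in\mathcal V$, where

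$$N=R+SB-\phi(B)(P+QB),\qquad X=S-\phi(B)Q.$$

The matrix

$$(N\ \ X)=(-\phi(B)\ \ I)\;g\begin{pmatrix}I&0\\B&I\end{pmatrix}$$

has rank $m$. Lemma 2.2 gives $N=0$, so $\phi$ itself satisfies (4) at $B$.

The points $B$ just considered form a nonempty open set. Let $O$ be the interior of the set where $\phi$ satisfies (4); thus $O\ne\varnothing$. On $O$ the map $\phi$ is continuous, so the preceding argument applies with $U$ replaced by any ball in $O$. Therefore

$$(O+\mathcal W)\cap\Omega\subset O.$$

The set $\mathcal W$ spans $M$ and is invariant under nonzero scalars. As $\Omega$ is open and connected, any two of its points are joined by a finite chain in $\Omega$ with steps in $\mathcal W$. Hence $O=\Omega$, and $\phi$ is continuous. This proves Theorem 2.

Theorem 1 follows, since orthants are polyhedral and self-dual, and their linear automorphisms are the nonnegative monomial matrices. ∎

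## 6. Proof of Theorem 3

Here $m,n\ge2$ are arbitrary. The main step is a nonlinear replacement for the row rigidity lemma of Tian and Xu [14, Lemma 3.2].

**Lemma 6.1.** *Let $g:M_{m,n}\to M_{1,n}$ be continuous, and suppose $g(A)\ne g(B)$ whenever $A-B\in\mathrm{SP}(K,C)$. Then $g(A)=\gamma(u^TA)$ for some $0\ne u\in C^*$ and some continuous injection $\gamma$.*

*Proof.* Fix a vector $c\in C^\circ$, a complement $\Pi$ of $\mathbb Rc$, and a basis $x_1,\dots,x_n$ contained in $K^\circ$. Use the coordinates

$$Ax_i=w_i+t_ic,\qquad w=(w_i)\in\Pi^n,\quad t=(t_i)\in\mathbb R^n.$$

Two distinct matrices with the same $w$ differ by $cr$ for a nonzero row $r$, and one of $\pm cr$ is semipositive. Hence $A\mapsto(w,g(A))$ is a continuous injection between spaces of dimension $mn$. By invariance of domain, every nonempty fibre $\Phi$ of $g$ is the graph of a continuous function $t=\tau(w)$ over an open subset of $\Pi^n$.

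Let $\lambda_i\ge0$, not all zero. Then $\sum\lambda_i\tau_i(w)$ depends only on $\sum\lambda_iw_i$. Otherwise a difference of two members of $\Phi$ would map $\sum\lambda_ix_i\in K^\circ$ to a positive multiple of $c$.

In particular, $\tau_i$ depends only on $w_i$, and $\sum\tau_i(w_i)$ depends only on $\sum w_i$. On a small box, for small $v\in\Pi$ and $i\ne j$, it follows that

$$\tau_i(w_i+v)-\tau_i(w_i)=\tau_j(w_j+v)-\tau_j(w_j).$$

This increment is independent of the index and of the base point. It is continuous and locally additive in $v$, so it is given by a linear functional $\ell(v)$. Thus, near each of its points, $\Phi$ coincides with a left plane $\{A:u^TA=r\}$. Here $u$ is defined by $u^Tc=1$ and $u^Tv=-\ell(v)$ for $v\in\Pi$.

Since $\Phi$ is closed, the points of such a plane near which it coincides with $\Phi$ form an open and closed subset of the plane. So through every point there passes an entire left plane contained in a fibre, and near each point of that plane the fibre coincides with it.

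Two left planes with independent vectors $u$ intersect. They would then lie in the same fibre, which contradicts this local description. Hence $u$ is the same at all points, and $g(A)=\gamma(u^TA)$ with $\gamma(r)=g(cr)$ continuous and injective.

Finally, $u^\perp$ misses $C^\circ$, since otherwise a fibre would contain a semipositive difference. As $u^Tc=1$, we get $u\in C^*$. ∎

We now combine the row maps as in [14, Section 4]. We use three elementary facts [14, Lemmas 2.4 and 3.1]:

- $N\in\mathrm{SP}(H,D)$ if and only if $d^TN\not\le_H0$ for all $0\ne d\in D^*$.
- For $0\ne u\in C^*$, we have $\{u^TN:N\in\mathrm{SP}(K,C)\}=\{r:r\not\le_K0\}$.
- For invertible $Y$, the implication $rY\le_H0\Rightarrow r\le_K0$ holds if and only if $Y^{-1}K\subset H$.

The first two show that a continuous map $\Psi(u^TA)$ is a preserver exactly when it satisfies the condition in (ii). The maps in (i) are preservers, since $Nx\in C^\circ$ gives $(XNY)(Y^{-1}x)\in D^\circ$.

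Conversely, let $\phi$ be a continuous preserver. For each $0\ne d\in D^*$, Lemma 6.1 gives

$$d^T\phi(A)=\gamma_d(u_d^TA).$$

The first two facts then give

$$\gamma_d(r)\le_H\gamma_d(r')\ \Longrightarrow\ r\le_K r'.\tag{11}$$

If all $u_d$ are proportional, then $\phi$ factors through a single map $A\mapsto u^TA$, because $D^*$ spans $\mathbb R^p$. In this case (ii) holds.

Otherwise, consider any $d,e$ with $u_d$ and $u_e$ independent. We have

$$\gamma_d(u_d^TA)+\gamma_e(u_e^TA)=\gamma_{d+e}(u_{d+e}^TA).$$

Injectivity of the three functions forces $u_{d+e}=\alpha u_d+\beta u_e$ with $\alpha\beta\ne0$. Therefore

$$\gamma_d(r)+\gamma_e(s)=\gamma_{d+e}(\alpha r+\beta s)\qquad\text{for all rows }r,s.$$

This Pexider equation shows that $\gamma_{d+e}-\gamma_{d+e}(0)$ is additive, hence linear by continuity. So $\gamma_d$ and $\gamma_e$ are affine, with proportional invertible linear parts.

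Every $u_{d'}$ is independent of at least one member of a fixed independent pair. It follows that there is a single invertible $Y$ with

$$\gamma_d(r)=\lambda_d\,rY+\gamma_d(0),\qquad\lambda_d\ne0,$$

for all $0\ne d\in D^*$. Letting $d$ run through a basis gives $\phi(A)=XAY+\phi(0)$, and then $X^Td=\lambda_du_d$ for all $0\ne d\in D^*$.

By (11) and the third fact, $\lambda_d^{-1}Y^{-1}K\subset H$. Since $H$ is pointed, all $\lambda_d$ have the same sign. After changing the signs of both $X$ and $Y$ if necessary, they are all positive. Then $Y^{-1}K\subset H$, and $X^Td\in C^*\setminus\{0\}$ for every $0\ne d\in D^*$. The latter says that $XC^\circ\subset D^\circ$, so (i) holds. ∎
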